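\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\w}{\omega}
\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}

\title[Series expressions for quarter plane walks]{A short proof of the series expressions\\ for walks with small steps in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurkova and Raschel expanded the generating functions of the $74$ non-singular quarter plane models in series of rational functions on the universal covering of the kernel curve, when a certain ratio of periods is rational. We give a short proof of their theorem, by a telescoping sum and the maximum principle. The proof yields a series for every value of the ratio, which answers a question raised in their article.
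\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Fix a step set $\mathcal S\subset\{-1,0,1\}^2\setminus\{(0,0)\}$. Write $q(i,j;n)$ for the number of $n$-step walks from $(0,0)$ to $(i,j)$ that stay in $\ZZ_+^2$. The generating function (GF) and the kernel of the model are
\[
Q(x,y)=\sum_{i,j,n\geq0}q(i,j;n)x^iy^jz^n,\qquad
K(x,y)=xy\Big(z\sum_{(i,j)\in\mathcal S}x^iy^j-1\Big).
\]
Throughout, $z\in(0,1/|\mathcal S|)$ is fixed. Then $Q$ converges for $|x|,|y|\leq1$, and removing the last step of a walk gives \cite[Lemma 4]{BMM}
\begin{equation}\label{eq:fe}
K(x,y)Q(x,y)=K(x,0)Q(x,0)+K(0,y)Q(0,y)-\kappa-xy,
\end{equation}
where $\kappa=K(0,0)Q(0,0)$. So the problem is to find $Q(x,0)$ and $Q(0,y)$. We consider the $74$ non-singular models in the classification of \cite{BMM}. For these, the curve $K=0$ has genus one.

\subsection{Existing results in the literature}
Following the method of \cite{FIM}, Raschel \cite{Ra} represented the two GFs by integrals, and Kurkova and Raschel \cite{KR12} continued them meromorphically to the universal covering of the curve. The series expansion (Theorem~\ref{thm:KR} below) is the main result of \cite{KR15}.

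The proof in \cite{KR15}, which is the only one we know, develops Malyshev's idea \cite{Ma} of applying Mittag-Leffler's theorem. It starts from the continuation theorem of \cite{KR12}, bounds the GFs on a growing family of parallelograms, and estimates Cauchy integrals along them. It then finds all the poles of the GFs and their principal parts, after a case analysis on the signs of two branch points. Finally it rearranges the resulting limit into a series.

\subsection{Main results}\label{subsec:main}
The curve $K=0$ is parametrized by two elliptic functions $x(\w),y(\w)$ with periods $\w_1\in i\RR$ and $\w_2>0$. Its two natural involutions compose to a translation by $\w_3\in(0,\w_2)$. These objects are recalled in Section~\ref{sec:unif}. Put $\Pi_{0,0}=\w_1[0,1)+\w_2[0,1)$ and
\[
\w_{x_1}=\frac{\w_2}{2},\qquad \w_{x_2}=\frac{\w_1+\w_2}{2},\qquad \w_{y_i}=\w_{x_i}+\frac{\w_3}{2}.
\]
The unknowns are
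\[
r_x(\w)=K(x(\w),0)Q(x(\w),0),\qquad r_y(\w)=K(0,y(\w))Q(0,y(\w)).
\]
At first they are defined, and holomorphic, on the respective domains
\begin{align*}
\Delta_x&=\{\w: 0<\Re\w<\w_2,\ |x(\w)|<1\},\\
\Delta_y&=\{\w: 0<\Re\w-\w_3/2<\w_2,\ |y(\w)|<1\}.
\end{align*}
We keep the same names for their meromorphic continuations to $\CC$, whose existence will come out of the proof. The data are the elliptic functions\footnote{These are the definitions of \cite[Section 3]{KR15}. In the introduction of \cite{KR15}, $f_y$ is given by the equivalent formula \eqref{eq:fy} below, and $\w_{x_1}$ is misprinted as $\w_1/2$. We follow the numbering of the arXiv version.}
\[
f_y(\w)=x(\w)[y(2\w_{x_2}-\w)-y(\w)],\qquad
f_x(\w)=y(\w)[x(2\w_{y_2}-\w)-x(\w)].
\]
Let $F_y$ be the sum of the principal parts of $f_y$ at its poles in $\Pi_{0,0}-\w_{x_1}$. Let $F_x$ be the sum of the principal parts of $f_x$ at its poles in $\Pi_{0,0}+\w_{y_1}$. From these rational functions we form the second differences
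\begin{align*}
A(\w;t)&=2F_y(\w_{y_2}+t)-F_y(\w+t)-F_y(2\w_{y_2}-\w+t),\\
B(\w;t)&=2F_x(\w_{x_2}-t)-F_x(\w-t)-F_x(2\w_{x_2}-\w-t).
\end{align*}
Let $\mathcal H$ be the set of $z$ for which the two involutions generate a finite group, that is, for which $\w_3/\w_2$ is rational.

\begin{thm}[{\cite[Theorems 1 and 9]{KR15}}]\label{thm:KR}
Take a non-singular model and $z\in\mathcal H$, and write $\w_3/\w_2=k/\ell$ with integers $\ell>k>0$. Then, as meromorphic functions on $\CC$,
\begin{align}
r_y(\w)-r_y(\w_{y_2})&=\sum_{p\in\ZZ}\sum_{n\geq0}\sum_{s=0}^{k-1}
(\lfloor n/\ell\rfloor+1)\,A(\w;p\w_1+s\w_2+n\w_3),\label{eq:KRy}\\
r_x(\w)-r_x(\w_{x_2})&=\sum_{p\in\ZZ}\sum_{n\geq0}\sum_{s=0}^{k-1}
(\lfloor n/\ell\rfloor+1)\,B(\w;p\w_1+s\w_2+n\w_3),\label{eq:KRx}
\end{align}
and both series converge absolutely. If $\w_0^x\in\Delta_x$ is a zero of $x$ and $\w_0^y\in\Delta_y$ is a zero of $y$ {\rm(}for instance, any zeros in $\Pi_{0,0}$ and $\Pi_{0,0}+\w_3/2$, respectively{\rm)}, these series determine the GFs through
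\begin{equation}\label{eq:const}
\begin{aligned}
r_y(\w)&=[r_x(\w_0^x)-r_x(\w_{x_2})]-[r_x(\w)-r_x(\w_{x_2})]+x(\w)y(\w),\\
r_x(\w)&=[r_y(\w_0^y)-r_y(\w_{y_2})]-[r_y(\w)-r_y(\w_{y_2})]+x(\w)y(\w).
\end{aligned}
\end{equation}
\end{thm}

Our starting point is that $\lfloor n/\ell\rfloor+1$ is only a multiplicity. It counts terms that coincide in a simpler series, which makes sense for all $z$.

\begin{thm}\label{thm:all}
For every non-singular model and every $z\in(0,1/|\mathcal S|)$, the functions $r_x,r_y$ extend meromorphically to $\CC$. They satisfy \eqref{eq:const} and
\begin{align}
r_y(\w)-r_y(\w_{y_2})&=\sum_{p\in\ZZ}\sum_{m,n\geq0}A(\w;p\w_1+m\w_2+n\w_3),\label{eq:ally}\\
r_x(\w)-r_x(\w_{x_2})&=\sum_{p\in\ZZ}\sum_{m,n\geq0}B(\w;p\w_1+m\w_2+n\w_3).\label{eq:allx}
\end{align}
On each compact set, both series converge absolutely and uniformly once the finitely many terms with a pole there are set aside.
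\end{thm}

Some comments on these statements and on the method are in order.
\begin{itemize}
\item Theorem~\ref{thm:all} answers the first open problem of \cite[Section 1.3]{KR15}, which asks for a series when $z\notin\mathcal H$. We have not found it in the literature.
\item The proof verifies the series directly, so we never have to locate the poles of the continued GFs or to bound their growth. It uses only \eqref{eq:fe}, the parametrization of the curve, and textbook complex analysis. It relies neither on results of \cite{KR15} nor on the continuation theorem of \cite{KR12}.
\item The tools have precedents. The characterization of the GFs by their symmetries and their regularity in a strip underlies \cite{FIM,Ra}, and is used systematically by Elvey Price \cite{EP}. Solving a difference equation by a one-sided sum is classical. Our function $R$ in Section~\ref{sec:R} is an additive analogue of Ruijsenaars' elliptic gamma function \cite{Ru}, and one-sided sums also solve singular models \cite{MR}.
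\end{itemize}

\subsection{Structure of this article}
Section~\ref{sec:unif} recalls the parametrization. Section~\ref{sec:strip} studies one vertical strip of the covering. Section~\ref{sec:R} builds an explicit function with the symmetries required of $r_y$. Section~\ref{sec:proof} shows that it differs from $r_y$ by a constant, and deduces both theorems.

\section{Uniformization of the kernel curve}\label{sec:unif}

\subsection*{Classical facts}
Write $K(x,y)=a(x)y^2+b(x)y+c(x)$ and $d=b^2-4ac$. The polynomials $a/z$ and $c/z$ are non-zero, have degree at most two, and have coefficients in $\{0,1\}$. The same holds when the roles of $x$ and $y$ are exchanged. The following description of the curve is standard; see \cite[Section 3.3]{FIM}, \cite[Sections 2--3]{KR12} or \cite[Sections 1--2]{DR}.

\begin{enumerate}[label={\rm(U\arabic*)}]
\item\label{U1} The roots of $d$, with $x_4=\infty$ if $\deg d=3$, satisfy $-1<x_1<x_2<1<x_3$ and $x_4\in(x_3,\infty]\cup(-\infty,-1)$. So do the roots $y_i$ of the discriminant of $K$ with respect to $x$.
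\item\label{U2} Let $X(y_1)$ be the double root of $K(\cdot,y_1)$, and set
\[
\w_1=i\int_{x_1}^{x_2}\frac{{\rm d}x}{\sqrt{-d(x)}},\quad
\w_2=\int_{x_2}^{x_3}\frac{{\rm d}x}{\sqrt{d(x)}},\quad
\w_3=\int_{X(y_1)}^{x_1}\frac{{\rm d}x}{\sqrt{d(x)}}.
\]
Then $0<\w_3<\w_2$, and the curve $K=0$ is parametrized by
\[
x(\w)=g_x^{-1}(\wp(\w)),\qquad y(\w)=g_y^{-1}(\wp(\w-\w_3/2)).
\]
Here $\wp$ is the Weierstrass function with periods $\w_1,\w_2$, and $g_x,g_y$ are real M\"obius maps. At $\w_2/2$, $(\w_1+\w_2)/2$, $\w_1/2$, $0$, the function $x$ takes the values $x_1,x_2,x_3,x_4$. At these points shifted by $\w_3/2$, the function $y$ takes the values $y_1,y_2,y_3,y_4$.
\item\label{U3} Along the parametrization, $\partial_yK=2a(x)y+b(x)=-x'/2$. Differentiating $K=0$ then gives $\partial_xK=y'/2$.
\end{enumerate}

Let $L_x$ and $L_y$ be the vertical lines through $\w_{x_2}$ and $\w_{y_2}$. The mapping properties of $\wp$ on a rectangular lattice translate as follows. The function $x$ sends $L_x$ onto $[x_1,x_2]$, inside the unit disc. It sends the line $\Re\w=\w_2$ onto the real arc from $x_3$ to $x_4$ that avoids the closed unit disc. It maps the strip between these two lines, taken modulo $\w_1$, conformally onto the complement of the two arcs in the sphere. Along $\w_{x_2}+[0,\w_2/2]$ it increases from $x_2$ to $x_3$. In particular,
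\[
\Gamma=\{\w:\w_2/2<\Re\w<\w_2,\ |x(\w)|=1\}
\]
is a connected curve, and $\Delta_x$ is the connected neighbourhood of $L_x$ bounded by $\Gamma$ and $2\w_{x_2}-\Gamma$. The same description applies to $y$, $L_y$ and $\Delta_y$.

\subsection*{The two involutions}
Set
\[
\xi\w=2\w_{x_2}-\w,\qquad \eta\w=2\w_{y_2}-\w,\qquad h(\w)=x(\w)y(\w).
\]
Then $\eta\w=\xi\w+\w_3$ and $\eta\xi\w=\w+\w_3$. The map $\xi$ preserves $x$, $\Delta_x$ and $r_x$, and exchanges the two sides of $L_x$. Likewise $\eta$ preserves $y$, $\Delta_y$ and $r_y$, and exchanges the two sides of $L_y$. We have $f_x=h\circ\eta-h$ and, by \ref{U3} at $\w$ and at $\xi\w$,
\begin{equation}\label{eq:fy}
f_y=h\circ\xi-h=\frac{x\,x'}{2a(x)}.
\end{equation}
Since $2\w_{x_2}$ is a period, $f_y(\w)=h(-\w)-h(\w)$ is odd.

\subsection*{Exchanging the coordinates}
Let $\sigma\w=\w_{x_2}+\w_{y_2}-\w$. The pair $(y\circ\sigma,x\circ\sigma)$ is a parametrization as in \ref{U2}--\ref{U3}, with the same $\w_1,\w_2,\w_3$, for the mirror image of $\mathcal S$ in the diagonal. The map $\sigma$ exchanges $\w_{x_2}$ and $\w_{y_2}$, and $\sigma\xi=\eta\sigma$. So the functions $r_y,f_y$ of the mirror model are $r_x\circ\sigma,f_x\circ\sigma$. This is the symmetry invoked below.

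\section{The strip between the two lines of symmetry}\label{sec:strip}

Let $\Sigma=\{\w:\w_2/2\leq\Re\w\leq(\w_2+\w_3)/2\}$ be the closed strip bounded by $L_x$ and $L_y$. Part (i) of the next lemma is known (see \cite{KR12,DR} and \cite[Lemma 2.2]{EP}), and we prove it for completeness. Part (ii) replaces the case analysis of \cite[Lemma 7]{KR15}.

\begin{lem}\label{lem:strip}
{\rm(i)} $\Sigma\subset\Delta_x\cup\Delta_y$. {\rm(ii)} The function $h$ has no pole in $\Sigma$.
\end{lem}

\begin{proof}
(i) Since $z|\mathcal S|<1$, the kernel has no zero with $|x|=|y|=1$. Hence $|y|\neq1$ on $\Gamma$. Where $\Gamma$ crosses $\w_{x_2}+[0,\w_2/2]$ we have $x=1$ and $x'>0$, so $\partial_yK<0$ by \ref{U3}. At that point $y$ is therefore the smaller root of $K(1,\cdot)$, which lies in $(0,1)$ because $a(1)>0$ and $K(1,0)>0>K(1,1)$. As $\Gamma$ is connected, $|y|<1$ on all of $\Gamma$.

Since $\w_3<\w_2$, the points of $\Sigma$ with $|x|=1$ lie on $\Gamma$, and so have $|y|<1$. By symmetry, those with $|y|=1$ have $|x|<1$. Thus $\min(|x|,|y|)$ never equals $1$ on $\Sigma$. It is less than $1$ on $L_x$, hence on all of $\Sigma$.

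(ii) Suppose that $\w\in\Sigma$ is a pole of $xy$. By (i) and symmetry we may assume $|x(\w)|<1$, so that $y(\w)=\infty$. By \ref{U3}, $a(x)y$ is finite at $\w$, whence $a(x(\w))=0$. A non-zero root of $a$ is a root of $x+1$, $x^2+1$ or $x^2+x+1$, and so has modulus $1$. Hence $x(\w)=0$, and $\w$ must be a \emph{multiple} pole of $y$. But $y$ is finite on $L_y$, and it is locally injective on the strip $\w_3/2<\Re\w<(\w_2+\w_3)/2$, which contains $\Sigma\setminus L_y$. This is a contradiction.
\end{proof}

\section{Construction of a solution from the principal parts}\label{sec:R}

By Lemma~\ref{lem:strip} and \eqref{eq:fy}, $f_y$ has no pole on $L_x$, hence none on the lines $\Re\w=\pm\w_2/2$. Choose representatives modulo $\w_1$ of its poles between these lines, and let $F$ be the sum of the principal parts at them. One possible choice gives $F=F_y$. The residues of the elliptic function $f_y$ add up to zero, so the rational function $F$ satisfies
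\begin{equation}\label{eq:decay}
F(\w)=O(|\w|^{-2}),\qquad F''(\w)=O(|\w|^{-4})\qquad(\w\to\infty).
\end{equation}
Define
\begin{gather*}
P(\w)=\sum_{p\in\ZZ}F(\w+p\w_1),\qquad
U(\w)=\sum_{m,n\geq0}P(\w+m\w_2+n\w_3),\\
R(\w)=-U(\w)-U(\eta\w).
\end{gather*}

\begin{lem}\label{lem:R}
The function $R$ is meromorphic on $\CC$, is $\w_1$-periodic, and has no pole in $\Sigma$. Moreover, $R$ is invariant under $\eta$, and $h-R$ is invariant under $\xi$.
\end{lem}

\begin{proof}
By \eqref{eq:decay}, $P$ is meromorphic and $\w_1$-periodic, and it tends to $0$ uniformly as $|\Re\w|\to\infty$. It is thus a rational function of $e^{2\pi\w/|\w_1|}$ vanishing at $0$ and $\infty$, so the decay is exponential. Hence the series $U$ converges to an $\w_1$-periodic meromorphic function.

The function $P$ has the principal parts of $f_y$ in $|\Re\w|<\w_2/2$, and no other poles. So $U$ has no pole in the half-plane $\Re\w\geq\w_2/2$, which contains $\Sigma$ and $\eta\Sigma$. Therefore $R$ has no pole in $\Sigma$. Clearly $R\circ\eta=R$.

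Since $f_y$ is odd, $P(\w)+P(-\w)$ is entire. It is also bounded and tends to $0$ as $|\Re\w|\to\infty$, so $P$ is odd. Now $f_y(\w)$ and $\sum_{m\in\ZZ}P(\w+m\w_2)$ are odd elliptic functions with the same principal parts, so they are equal. The sums over $n$ telescope, and we get
\begin{align*}
R(\xi\w)-R(\w)&=[U(\w)-U(\w+\w_3)]-[U(\xi\w)-U(\xi\w+\w_3)]\\
&=\sum_{m\geq0}P(\w+m\w_2)-\sum_{m\geq0}P(-\w+(m+1)\w_2)\\
&=\sum_{m\in\ZZ}P(\w+m\w_2)=f_y(\w)=h(\xi\w)-h(\w).\qedhere
\end{align*}
\end{proof}

\section{Identification of the GFs and proof of the theorems}\label{sec:proof}

\begin{prop}\label{prop:id}
There is a constant $C$ such that $r_y=R+C$ on $\Delta_y$ and $r_x=\kappa+h-R-C$ on $\Delta_x$.
\end{prop}

\begin{proof}
On $\Delta_x\cap\Delta_y$, equation \eqref{eq:fe} reads $r_x+r_y=\kappa+h$. So
\[
D=\begin{cases}
r_y-R&\text{on }\Delta_y,\\
\kappa-r_x+(h-R)&\text{on }\Delta_x
\end{cases}
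\]
is a well-defined $\w_1$-periodic meromorphic function. By Lemmas~\ref{lem:strip} and~\ref{lem:R}, its domain is connected and contains $\Sigma$, and it has no pole in $\Sigma$. By periodicity, $|D|$ attains its maximum over $\Sigma$ at some point $\w^*$.

By Lemma~\ref{lem:R}, $D\circ\xi=D$ near $L_x$ and $D\circ\eta=D$ near $L_y$. Hence every value that $D$ takes near $\w^*$ is also taken in $\Sigma$, even if $\w^*$ lies on $L_x$ or $L_y$. So $|D|$ has a local maximum at $\w^*$, and $D$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:id} continues $r_x$ and $r_y$ to $\CC$, with $r_x+r_y=\kappa+h$ everywhere. Since $r_x(\w_0^x)=r_y(\w_0^y)=\kappa$, this gives \eqref{eq:const}. Taking $F=F_y$, it also gives
\begin{align*}
r_y(\w)-r_y(\w_{y_2})&=2U(\w_{y_2})-U(\w)-U(\eta\w)\\
&=\sum_{m,n\geq0}\sum_{p\in\ZZ}A(\w;p\w_1+m\w_2+n\w_3).
\end{align*}
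As $A$ is a second difference of $F_y$, \eqref{eq:decay} shows that $A(\w;t)=O(|t|^{-4})$ as $t\to\infty$, uniformly for $\w$ in a compact set. There are $O(N^2)$ triples with $|p|+m+n=N$, and for each of them $|p\w_1+m\w_2+n\w_3|$ is at least a fixed positive multiple of $N$. Apart from finitely many terms, the series is thus dominated by a multiple of $\sum N^{-2}$. This proves \eqref{eq:ally} and the claim on its convergence.

Now apply the same argument to the mirror model, with $F=F_x\circ\sigma$. This choice is allowed, because $\sigma(\Pi_{0,0}+\w_{y_1})=\w_1(0,1]+\w_2(-1/2,1/2]$. Evaluating the result at $\sigma\w$, and using $\sigma(u+t)=\sigma u-t$, gives \eqref{eq:allx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KR}]
In \eqref{eq:ally} and \eqref{eq:allx}, write $m=s+jk$ with $0\leq s<k$ and $j\geq0$. Since $k\w_2=\ell\w_3$,
\[
m\w_2+n\w_3=s\w_2+(n+j\ell)\w_3.
\]
An integer $n'\geq0$ equals $n+j\ell$ for exactly $\lfloor n'/\ell\rfloor+1$ pairs $n,j\geq0$. Collecting these equal terms preserves absolute convergence, and gives \eqref{eq:KRy} and \eqref{eq:KRx}. The identities \eqref{eq:const} are part of Theorem~\ref{thm:all}.
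\end{proof}

\end{document}
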